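\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SF}{\operatorname{SF}}

\begin{document}

\title[The Green--Ruzsa theorem on sum-free sets]{A short proof of the Green--Ruzsa theorem on sum-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of a finite abelian group $G$ is sum-free if it contains no sum of two of its own elements. Green and Ruzsa found the largest density $\mu(G)$ of such a set for every $G$. In the hardest case, where all prime factors of $n=|G|$ are $1$ modulo $3$, their proof depends on a computer search and on some twenty linear programs. We give a short proof of the full theorem, which can be checked by hand and quotes only Kneser's theorem. A brief further argument shows that $G$ has $2^{\mu(G)n+O(n^{4/5}\log n)}$ sum-free subsets.
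\end{abstract}

\maketitle

\section{Introduction and statement of results.}

\noindent We fix a finite abelian group $G$, of order $n\geq 2$ and exponent $m$. A set $A\subseteq G$ is called \emph{sum-free} when it is disjoint from $A+A=\{a+b:a,b\in A\}$. Green and Ruzsa \cite{GR} answered the two basic questions about such sets, the first exactly and the second approximately.

\begin{question}\label{Q1}
What is the maximum $\mu(G)$ of $|A|/n$ over sum-free sets $A\subseteq G$?
\end{question}

\begin{question}\label{Q2}
What is the size of the collection $\SF(G)$ of sum-free sets in $G$?
\end{question}

\noindent The extremal examples for Question \ref{Q1} are classical. The integers $x$ with $q/3<x\leq 2q/3$ give a sum-free subset of $\Z/q\Z$ with $\lfloor (q+1)/3\rfloor$ elements. If $q\mid m$ then $G$ maps onto $\Z/q\Z$, and the preimage of this subset is a sum-free set of the same density. The best choice of $q$ depends on the following trichotomy.

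\begin{definition}
The group $G$ has \emph{type I} if some prime factor of $n$ is $2$ modulo $3$, \emph{type III} if every prime factor of $n$ is $1$ modulo $3$, and \emph{type II} in the remaining case (in which $3\mid n$). In type I let $p$ be the least prime factor of $n$ which is $2$ modulo $3$. Put
\[
\nu(G)=\frac13+\frac1{3p},\qquad \nu(G)=\frac13,\qquad \nu(G)=\frac13-\frac1{3m}
\]
in types I, II and III respectively.
\end{definition}

\noindent The choices $q=p$, $q=3$ and $q=m$ show that $\mu(G)\geq\nu(G)$. Our purpose is to give a simple proof that nothing better is possible \cite[Theorem 1.5]{GR}.

\begin{theorem}[Green--Ruzsa]\label{main}
Every finite abelian group $G$ satisfies $\mu(G)=\nu(G)$.
\end{theorem}

\noindent Types I and II were settled by Diananda and Yap \cite{DY}, and type III groups of prime exponent by Rhemtulla and Street \cite{RS}. The only earlier treatment of all type III groups that we know of is the one in \cite{GR}. It combines Fourier analysis, an estimate verified by computer for characters of order below $1000$, and tables of machine-generated solutions to the linear programs that remain. The classification of the extremal sets by Balasubramanian, Prakash and Ramana \cite{BPR} takes the outcome of that calculation as an input.

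For Question \ref{Q2}, Green and Ruzsa \cite[Theorem 1.8]{GR} showed that $\log_2|\SF(G)|=\mu(G)n+O(n(\log n)^{-1/45})$. The exponent $1/45$ was raised to $1/27$ in \cite{BP}, and an error term $O_m(n^{2/3}(\log n)^{4/3})$ for type III groups was obtained in \cite{BPR}. These results use a version of the type III calculation for sets which are only nearly sum-free. We show that Theorem \ref{main} itself is enough.

\begin{theorem}\label{count}
With an absolute implied constant,
\[
\log_2|\SF(G)|=\mu(G)n+O(n^{4/5}\log n).
\]
\end{theorem}

\noindent Some power saving would also follow from \cite[Proposition 2.2]{GR} and the hypergraph container theorems \cite{BMS,ST}, so the interest here lies in the brevity of the proof.

\section{An outline of the paper.}

\noindent Only the inequality $\mu(G)\leq\nu(G)$ is in question. For types I and II it is a quick consequence of Kneser's theorem, as we recall in \S\ref{s3}. If $G$ has type III then all prime factors of $m$ are at least $7$, so either $m$ is prime or $m\geq 49$. Theorem \ref{main} therefore reduces to the next two statements.

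\begin{proposition}\label{prime}
Let $p=3k+1$ be prime and let $d\geq1$. A sum-free subset of $(\Z/p\Z)^d$ has at most $kp^{d-1}$ elements.
\end{proposition}

\begin{proposition}\label{large}
If $G$ has type III and $m\geq 49$, then $\mu(G)\leq\nu(G)$.
\end{proposition}

\noindent Proposition \ref{prime} is the theorem of Rhemtulla and Street. We prove it in \S\ref{s4} by a double count in the plane, followed by an averaging argument which, as far as we know, goes back to \cite{RS}. The double count is adapted from Lee's use of collinear pairs in his work on difference sets \cite{Lee}.

Proposition \ref{large} is proved in \S\ref{s5}. A counterexample would have density greater than $16/49$. We show that its non-trivial Fourier coefficients would all be smaller than $1/6$ in modulus, and also that one of them would be larger. This plan is that of Green and Ruzsa: Lemma \ref{middle} is the pairing argument of \cite[Lemma 8.1]{GR}, and Lemma \ref{small} uses the same pair of disjoint translates as \cite[Lemma 7.6]{GR}.

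Two changes remove the need for computation. First, we divide into cases according to the exponent of the group, and not the order of a character. All the small exponents are prime, so the Fourier argument is only needed at densities very near $1/3$. Second, we improve the usual lower bound for the largest Fourier coefficient by using separately the fact that $a$ and $2a$ cannot both lie in a sum-free set (Lemma \ref{big}).

The proof of Theorem \ref{main} is complete at the end of \S\ref{s5}. Theorem \ref{count} is deduced from it in \S\ref{s6}.

We write $e(t)=e^{2\pi it}$. For a set $A\subseteq G$ and a character $\gamma$ of $G$ we use the normalised Fourier coefficient
\[
\widehat A(\gamma)=\frac1n\sum_{a\in A}\gamma(a).
\]

\section{Groups of type I and II.}\label{s3}

\noindent Here is the one result that we quote; see \cite[Chapter 5]{TV} for a proof.

\begin{proposition}[Kneser]
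Let $X,Y$ be non-empty subsets of a finite abelian group, and let $H=\{h:X+Y+h=X+Y\}$. Then
\[
|X+Y|\geq|X+H|+|Y+H|-|H|.
\]
\end{proposition}

\noindent In a group of prime order $p$, the subgroup $H$ is trivial unless $X+Y$ is the whole group. This gives the Cauchy--Davenport inequality in the following form: if $X,Y,Z\subseteq\Z/p\Z$ are non-empty and $X+Y$ is disjoint from $Z$, then
\begin{equation}\label{CD}
|X|+|Y|+|Z|\leq p+1.
\end{equation}

\begin{proposition}[Diananda--Yap]
Theorem \ref{main} holds in types I and II.
\end{proposition}

\begin{proof}
Let $A$ be non-empty and sum-free, let $H$ be the stabiliser of $A+A$, and let $q$ be the index of $H$. The set $A+A$ is a union of cosets of $H$ and misses $A$, so it misses $A+H$. Kneser's theorem now gives $3|A+H|-|H|\leq n$, whence
\[
\frac{|A|}{n}\leq\frac1q\left\lfloor\frac{q+1}3\right\rfloor.
\]
The right side is at most $1/3$ unless $q\equiv2\pmod3$. In that case $q$ has a prime factor which is $2$ modulo $3$, so $G$ has type I and $q\geq p$. The right side is then at most $\frac13+\frac1{3p}$.
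\end{proof}

\section{Type III groups of prime exponent.}\label{s4}

\noindent In this section $p=3k+1$ is prime. By \eqref{CD}, a sum-free set in a group of order $p$ has at most $k$ elements, which is the case $d=1$ of Proposition \ref{prime}. The main case is $d=2$.

\begin{lemma}\label{plane}
A sum-free subset of $G=(\Z/p\Z)^2$ has at most $kp$ elements.
\end{lemma}

\begin{proof}
Otherwise there is a sum-free set $A$ with exactly $kp+1$ elements. For each of the $p+1$ subgroups $L$ of order $p$, write $|A\cap L|=k-s_L$. Then $s_L\geq0$, and since $0\notin A$ we have
\[
\sum_L s_L=k(p+1)-|A|=k-1.
\]
In particular every $L$ meets $A$.

A \emph{line} is a coset $\ell$ of some $L$. Put $r(\ell)=|A\cap\ell|$, and call $\ell$ \emph{heavy} if $r(\ell)>k$. Let $\ell$ be a heavy coset of $L$. The set $(A\cap\ell)+(A\cap L)$ lies in $\ell$ and misses $A\cap\ell$, so \eqref{CD} gives $2r(\ell)+k-s_L\leq p+1$. Hence
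\begin{equation}\label{heavy}
r(\ell)\leq \frac p2\qquad\text{and}\qquad r(\ell)-k\leq1+\frac{s_L}2.
\end{equation}
Moreover, the heavy cosets of $L$ form a sum-free subset of $G/L$, by \eqref{CD} and the inequality $3(k+1)>p+1$. So there are at most $k$ of them.

Now let $a\in A$. Each other point of $A$ lies on exactly one of the $p+1$ lines through $a$, and therefore
\[
\sum_{\ell\ni a}(r(\ell)-k)=|A|+p-k(p+1)=2k+2.
\]
Sum over $a\in A$, discard the lines which are not heavy, and apply \eqref{heavy}:
\[
(2k+2)(kp+1)=\sum_\ell r(\ell)(r(\ell)-k)\leq\frac{kp}2\sum_L\Bigl(1+\frac{s_L}2\Bigr)=\frac{7k+3}4\,kp.
\]
This is impossible, because $(7k+3)/4<2k+2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prime}]
Let $A\subseteq(\Z/p\Z)^d$ be sum-free, with $d\geq2$. There are $(p^d-1)/(3k)$ subgroups of order $p$, and they cover the group. If each contains at most $k-1$ elements of $A$, then
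\[
|A|\leq\Bigl(\frac13-\frac1{3k}\Bigr)p^d<\Bigl(\frac13-\frac1{3p}\Bigr)p^d=kp^{d-1}.
\]
Otherwise one of them, say $L$, contains exactly $k$. The $(p^{d-1}-1)/(p-1)$ subgroups of order $p^2$ containing $L$ cover the group, and by Lemma \ref{plane} each has at most $kp-k$ elements of $A\setminus L$. Thus
\[
|A|\leq k+(kp-k)\frac{p^{d-1}-1}{p-1}=kp^{d-1}.\qedhere
\]
\end{proof}

\section{Type III groups of large exponent.}\label{s5}

\noindent In this section $G$ has type III and $A\subseteq G$ is a sum-free set of density $\alpha=|A|/n$. For the first two lemmas we fix a non-trivial character $\gamma$. Its order $q$ divides $m$, so $q=6k+1$ for some $k\geq1$. The sets $H_j=\{x:\gamma(x)=e(j/q)\}$, for $j\in\Z/q\Z$, each have $n/q$ elements.

\begin{lemma}\label{middle}
If $\alpha>\nu(G)$, then $A$ meets $H_l$ for some integer $l$ with $|l|\leq k$.
\end{lemma}

\begin{proof}
Suppose not, so that $A\subseteq H_{k+1}\cup\dots\cup H_{5k}$. As $j$ runs over $\{k+1,\dots,2k\}\cup\{4k+1,\dots,5k\}$, the residue $2j$ runs over $\{2k+1,\dots,4k\}$. Hence $A$ is covered by $2k$ sets of the form $H_j\cup H_{2j}$.

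Each of these contains at most $n/q$ elements of $A$. This is clear if $A$ misses $H_j$. If instead $a\in A\cap H_j$, then $a+(A\cap H_j)$ and $A\cap H_{2j}$ are disjoint subsets of $H_{2j}$. It follows that $\alpha\leq 2k/q=\frac13-\frac1{3q}\leq\nu(G)$, a contradiction.
\end{proof}

\begin{lemma}\label{small}
If $\alpha\geq16/49$ and $A$ meets $H_l$ for some $|l|\leq k$, then $|\widehat A(\gamma)|<1/6$.
\end{lemma}

\begin{proof}
Take $a\in A\cap H_l$ and put $B=A\cup(A+a)$. The union is disjoint, so $B$ has density $2\alpha\leq 1$ and
\begin{equation}\label{two}
|\widehat B(\gamma)|=|1+e(l/q)|\,|\widehat A(\gamma)|\geq2\cos(\pi k/q)\,|\widehat A(\gamma)|.
\end{equation}
Let $\phi:\mathbb R/\Z\to[0,1]$ be the step function which equals $|B\cap H_j|/|H_j|$ on the arc of length $1/q$ centred at $j/q$. Then
\[
\int\phi(t)\,dt=2\alpha\qquad\text{and}\qquad\int\phi(t)e(t)\,dt=\frac{q\sin(\pi/q)}{\pi}\,\widehat B(\gamma).
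\]
For a suitable $t_0$, the modulus of the second integral is $\int\phi(t)\cos2\pi(t-t_0)\,dt$. Among functions with values in $[0,1]$ and integral $2\alpha$, this expression is largest for the indicator of $[t_0-\alpha,t_0+\alpha]$, where it equals $\sin(2\pi\alpha)/\pi$. Together with \eqref{two}, this gives
\begin{equation}\label{key}
2q\sin(\pi/q)\cos(\pi k/q)\,|\widehat A(\gamma)|\leq\sin2\pi\alpha.
\end{equation}
Since $16/49\leq\alpha\leq1/2$, we have
\[
\sin2\pi\alpha\leq\sin\Bigl(\frac{2\pi}3-\frac{2\pi}{147}\Bigr)\leq\frac{\sqrt3}2+\frac\pi{147}<\frac89.
\]
The coefficient of $|\widehat A(\gamma)|$ in \eqref{key} exceeds $16/3$. Indeed, for $q=7$ it is $7\sin(2\pi/7)>5.4$. For $q\geq13$ we have $q\sin(\pi/q)\geq13\sin(\pi/13)>3.1$ and $2\cos(\pi k/q)>\sqrt3$, and $3.1\sqrt3>5.36$. Hence $|\widehat A(\gamma)|<\frac89\cdot\frac3{16}=\frac16$.
\end{proof}

\noindent The standard argument \cite[Lemma 7.1]{GR} produces a non-trivial coefficient of modulus at least $\alpha^2/(1-\alpha)$, which reaches $1/6$ only at $\alpha=1/3$. The identity \eqref{id3} below lowers this threshold far enough.

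\begin{lemma}\label{big}
If $\alpha\geq16/49$, then $|\widehat A(\gamma)|>1/6$ for some non-trivial character $\gamma$.
\end{lemma}

\begin{proof}
Suppose not. The equations $a=b$, $a+b=c$ and $2a=b$ have respectively $\alpha n$, $0$ and $0$ solutions in $A$. Counting these by orthogonality, removing the trivial character and taking real parts, we obtain
\begin{align}
\sum|\widehat A(\gamma)|^2&=\alpha-\alpha^2,\label{id1}\\
-\sum|\widehat A(\gamma)|^2\Re\widehat A(\gamma)&=\alpha^3,\label{id2}\\
-\sum\Re\bigl(\widehat A(\gamma^2)\overline{\widehat A(\gamma)}\bigr)&=\alpha^2.\label{id3}
\end{align}
Here and below, sums are over non-trivial $\gamma$. Split the real part of each coefficient into its positive and negative parts, writing
\[
\widehat A(\gamma)=v_\gamma-u_\gamma+iw_\gamma,\qquad u_\gamma,v_\gamma\geq0,\quad u_\gamma v_\gamma=0,\quad w_\gamma\in\mathbb R.
\]
Put $U=\sum u_\gamma^2$, $V=\sum v_\gamma^2$ and $W=\sum w_\gamma^2$. By \eqref{id1}, $U+V+W=\alpha-\alpha^2$.

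If $u_\gamma>0$, then $|\widehat A(\gamma)|^2=u_\gamma^2+w_\gamma^2$, and so
\[
6|\widehat A(\gamma)|^2u_\gamma\leq|\widehat A(\gamma)|u_\gamma\leq\tfrac12\bigl(|\widehat A(\gamma)|^2+u_\gamma^2\bigr)=u_\gamma^2+\tfrac12w_\gamma^2.
\]
The other characters contribute at most $0$ to the left side of \eqref{id2}. Therefore
\begin{equation}\label{first}
6\alpha^3\leq U+\tfrac12W.
\end{equation}
Since $n$ is odd, the map $\gamma\mapsto\gamma^2$ permutes the non-trivial characters. So \eqref{id3} and the Cauchy--Schwarz inequality give
\begin{equation}\label{second}
\alpha^2\leq\sum\bigl(u_{\gamma^2}v_\gamma+v_{\gamma^2}u_\gamma+|w_{\gamma^2}w_\gamma|\bigr)\leq2\sqrt{UV}+W\leq\tfrac13U+3V+W.
\end{equation}
Adding $8/3$ times \eqref{first} to \eqref{second}, we get
\[
16\alpha^3+\alpha^2\leq3U+3V+\tfrac73W\leq3(\alpha-\alpha^2),
\]
that is, $16\alpha^2+4\alpha\leq3$. But $\alpha\geq16/49$ gives $16\alpha^2+4\alpha\geq7232/2401>3$.
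\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
If $m\geq49$ then $\nu(G)\geq16/49$. Suppose that $\alpha>\nu(G)$. By Lemmas \ref{middle} and \ref{small}, $|\widehat A(\gamma)|<1/6$ for every non-trivial $\gamma$. This contradicts Lemma \ref{big}.
\end{proof}

\noindent Theorem \ref{main} is now proved.

\section{Counting sum-free sets.}\label{s6}

\noindent Write $\nu=\nu(G)=\mu(G)$, where $G$ may again have any type. We first show that a set with appreciably more than $\nu n$ elements is far from being sum-free.

\begin{lemma}\label{three}
Let $X\subseteq G$ and $u,v\in G$. If none of $u$, $v$, $u+v$ lies in $X-X$, then $|X|\leq\nu n$.
\end{lemma}

\begin{proof}
The sets $X$, $X+u$, $X+u+v$ are pairwise disjoint, and so are $X$, $X+v$, $X+u+v$. Thus $|X|\leq n/3$, which suffices in types I and II.

In type III, let $C$ be the subgroup generated by $u$. Its order $q$ divides $m$, and $q\equiv1\pmod3$. Put $f(g)=|X\cap(g+C)|$. Intersecting our two triples of sets with $g+v+C$ gives
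\[
f(g)+2f(g+v)\leq q\qquad\text{and}\qquad2f(g)+f(g+v)\leq q.
\]
Hence $f(g)+f(g+v)\leq\lfloor2q/3\rfloor=2(q-1)/3$. The mean of $f$ is $q|X|/n$, so $|X|/n\leq\frac13-\frac1{3q}\leq\nu$.
\end{proof}

\begin{lemma}\label{popular}
Let $\epsilon>0$, and let $F\subseteq G$ satisfy $|F|>(\nu+3\epsilon)n$. Then the set
\[
B=\{b\in F:|F\cap(F+b)|>\epsilon n\}
\]
has more than $3\epsilon n$ elements.
\end{lemma}

\begin{proof}
Suppose that $u,v,u+v\in F\setminus B$. Remove from $F$ every element of $F+u$, $F+v$ or $F+u+v$. At most $3\epsilon n$ elements are lost, and the set $X$ which remains contradicts Lemma \ref{three}. So $F\setminus B$ is sum-free, and $|F\setminus B|\leq\nu n$ by Theorem \ref{main}.
\end{proof}

\noindent The next lemma uses the greedy selection method of Kleitman and Winston \cite{KW}; see \cite{ABMS} for earlier applications of it to sum-free sets. From now on $\epsilon=n^{-1/5}$.

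\begin{lemma}\label{shrink}
Let $F\subseteq G$ satisfy $|F|>(\nu+3\epsilon)n$. There is a family of $2^{O(n^{3/5}\log n)}$ sets $F'\subseteq F$, each with $|F'|\leq|F|-\epsilon n/4$, such that every sum-free $A\subseteq F$ lies in one of them.
\end{lemma}

\begin{proof}
Let $B$ be as in Lemma \ref{popular}, and put $K=\lceil n^{3/5}\rceil\leq2\epsilon n$. Consider a sum-free set $A\subseteq F$. If $|A\cap B|<K$, take $F'=(F\setminus B)\cup(A\cap B)$. This contains $A$ and has at most $|F|-\epsilon n$ elements.

Otherwise choose $T\subseteq A\cap B$ with $|T|=K$. Starting from $P=\emptyset$, keep adding to $P$ elements $a\in A$ with $|(a+T)\setminus(P+T)|\geq\epsilon K/2$, for as long as this is possible. Each step enlarges $P+T$ by at least $\epsilon K/2$, so at the end $|P|\leq2n/(\epsilon K)\leq2n^{3/5}$. Take
\[
F'=\{x\in F\setminus(P+T):|(x+T)\setminus(P+T)|<\epsilon K/2\}.
\]
Then $A\subseteq F'$, because $A$ is sum-free and the process has stopped. Since $T\subseteq B$, there are more than $\epsilon nK$ pairs $(x,t)\in F\times T$ with $x+t\in F$. At most $\epsilon nK/2$ of these have both $x$ and $x+t$ in $F'$. An element of $F\setminus F'$ occurs as $x$ or as $x+t$ in at most $2K$ pairs, so $|F\setminus F'|\geq\epsilon n/4$.

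In either case $F'$ is determined by $F$ and at most two sets of size at most $2n^{3/5}$. This gives the bound on the size of the family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Start with $F=G$, and apply Lemma \ref{shrink} repeatedly to those sets which still have more than $(\nu+3\epsilon)n$ elements. After at most $4/\epsilon=4n^{1/5}$ rounds we have $2^{O(n^{4/5}\log n)}$ sets, each of size at most $\nu n+3n^{4/5}$, such that every sum-free set lies in one of them. Counting their subsets gives the upper bound. For the lower bound, count the subsets of one sum-free set of size $\nu n$.
\end{proof}

\section{Concluding remarks and open problems.}

\noindent We have not reproved the finer results of \cite{GR}, namely the asymptotic formula for $|\SF(G)|$ in type I and the structural statement \cite[Proposition 7.2]{GR}. The latter applies also to sets slightly below the extremal size, and is the input to \cite{BPR}. It would be pleasant to have a proof of it without computation.

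Lemma \ref{three} says that if $|X|>\nu(G)n$ then the complement of $X-X$ is sum-free. By Theorem \ref{main}, it follows that $|X-X|\geq(1-\nu(G))n$. This suggests that the methods used here may bear on Lee's conjectured formula \cite[Conjecture 1]{Lee} for the least size of a difference set.

Finally, our two arguments for type III groups are quite different from one another.

\begin{question}
Can the double count of \S\ref{s4} be extended to composite exponents, so as to prove Theorem \ref{main} without Fourier analysis?
\end{question}

\end{document}
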